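\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Minimal hypersurfaces and subquadratic volume growth]
{Minimal hypersurfaces in manifolds of nonnegative Ricci curvature and subquadratic volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that $M^n$ is complete, has nonnegative Ricci curvature, and satisfies $\liminf_{r\to\infty}\Vol(B_r)/r^2=0$. We extend the dichotomy of Choe and Fraser to every connected, properly embedded minimal hypersurface $\Sigma\subset M$, with no assumption of compactness, parabolicity, area growth or bounded curvature. Either $\pi_1(\Sigma)\to\pi_1(M)$ is surjective, or $\Sigma$ is totally geodesic and a component of $M\setminus\Sigma$ is an interval bundle with a locally product metric. This follows from a theorem on mean convex domains with arbitrary boundary, which also yields Frankel's intersection theorem for noncompact, possibly singular, minimal hypersurfaces. The growth condition is optimal for every $n\geq4$: the conclusions fail in manifolds of positive Ricci curvature with $\Vol(B_r)\leq\varepsilon r^2$.
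\end{abstract}

\maketitle

\section{introduction}

In a manifold of positive Ricci curvature, a geodesic joining two disjoint minimal hypersurfaces is never a shortest path between them. From this Frankel \cite{F} deduced that a compact embedded minimal hypersurface carries the whole fundamental group of the ambient manifold, and Lawson \cite{L} showed that it carries the fundamental group of each of its sides. When the Ricci curvature is only nonnegative, a shortest path can exist, but it forces a product structure; see Ichida \cite{I}, Kasue \cite{K}, Galloway \cite{Ga} and Croke--Kleiner \cite{CK}. Choe and Fraser \cite[Theorem 2.5]{CF} formulated the outcome as a dichotomy for a compact 2-sided minimal hypersurface $\Sigma$ in a compact manifold $M$. In the nonseparating case $M$ is a Riemannian mapping torus of $\Sigma$. In the separating case $\pi_1(\Sigma)$ maps onto the fundamental group of each side. (Twisted interval bundles have to be excepted here; see Remark \ref{twisted}.)

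If the hypersurfaces are noncompact there need not be a shortest path, and these theorems can fail. A catenoid in $\mathbb R^4$ lies in a slab, so it embeds in $\mathbb R^3\times\mathbb S^1$ as a simply connected separating minimal hypersurface. In dimension three this phenomenon does not occur, by the work of Hoffman and Meeks \cite{HM} in $\mathbb R^3$, Anderson and Rodr\'iguez \cite{AR} under a curvature bound, and Cucinotta and Mondino \cite{CM} in general. Certain four-manifolds with uniformly positive scalar curvature are treated in \cite{ER} and \cite{CM}.

In higher dimensions the results known to us place a condition on one of the hypersurfaces. Espinar and Rosenberg \cite{ER} prove a maximum principle at infinity for parabolic hypersurfaces in manifolds of bounded geometry and dimension at most seven. The closest work to ours is the splitting theorem of \cite{CM} for manifolds with disconnected mean convex boundary. There one boundary component is parabolic, convex and of nonnegative intrinsic Ricci curvature, and its convexity can be relaxed under an additional volume growth assumption.

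In this paper we ask for which $M$ the dichotomy holds for \emph{all} properly embedded minimal hypersurfaces, and we give the exact answer in terms of volume growth. We show (Theorem \ref{dichotomy}) that it holds, in every dimension, whenever $\Ric\geq0$ and
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\Vol(B_r)}{r^2}=0 .
\end{equation}
One-sided hypersurfaces are included. This contains the case of compact $\Sigma$ in an arbitrary complete $M$ with $\Ric\geq0$, because the Heintze--Karcher inequality then shows that $M$ has at most linear volume growth.

The dichotomy is derived from a statement about mean convex domains whose boundary need not have any regularity (Theorem \ref{domain}). A second consequence is that, under the same hypotheses on $M$, two disjoint properly immersed minimal hypersurfaces bound a product region. The same is true for the supports of two stationary varifolds (Corollary \ref{frankel}). It is not assumed that they are a positive distance apart.

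The proof replaces the shortest geodesic by a nearly minimal graph whose boundary values are $0$ and $1$. The flux field of such a graph is essentially bounded, however closely the boundary components approach each other. Hence the errors in a localized Reilly formula are controlled by the volume of $M$, and the area of $\Sigma$ does not enter. To reach the fundamental group we must work in a universal cover, where \eqref{growth} is lost. We therefore choose the boundary values there at random, and observe that the expectation of the Reilly formula descends to $M$.

Finally, one would like to drop \eqref{growth}, or at least to allow quadratic growth. This is impossible for $n\geq4$, even with an arbitrarily small constant (Theorem \ref{sharp}). For $n\geq5$ it remains impossible under bounded geometry.

\section{mean convex domains}

Throughout, $(M^n,g)$ is complete, connected and without boundary, with $n\geq2$ and $\Ric\geq0$. The balls $B_r$ have a fixed center. The mean curvature $H$ of the boundary of a smooth domain is the tangential divergence of the outward unit normal $\nu$, and $H_-=\max(-H,0)$.

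Let $\Omega\subset M$ be a connected open set with nonempty boundary, and define $d=\dist(\cdot,\partial\Omega)$ on $\Omega$. Recall that $d$ is locally semiconcave. Its distributional Hessian is therefore a measure with nonpositive singular part. By Alexandrov's theorem, the absolutely continuous part is the pointwise second derivative, which exists almost everywhere.

\begin{definition}
$\Omega$ is \emph{mean convex} if $\Delta d\leq0$ in $\Omega$ in the sense of distributions.
\end{definition}

The following fact is well known. For smooth hypersurfaces it follows from \cite[Lemma 2.2]{CF}.

\begin{lemma}\label{complement}
Let $Z\neq\emptyset$ be the support of a stationary $(n-1)$-varifold in $M$, for instance the image of a properly immersed minimal hypersurface. Then every component $\Omega$ of $M\setminus Z$ is mean convex.
\end{lemma}

\begin{proof}
It suffices to show that $\Delta d(x)\leq0$ at each point $x$ where $d$ has a second order expansion. Suppose that $\Delta d(x)>0$. Let $\gamma$ be the unique shortest geodesic from $x$ to $Z$, with length $\ell$ and endpoint $p$. For small $\tau>0$ take a smooth function $w_\tau$ having the same value and gradient as $d$ at $x$, and with $\Hess w_\tau(x)=\Hess d(x)-\tau g$. Let $C_\tau$ be the part of $\{w_\tau\geq\ell\}$ in a sufficiently small closed ball about $x$.

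Since $d>\ell$ on $C_\tau\setminus\{x\}$, the geodesic $\gamma$ is the only shortest path from $C_\tau$ to $p$. Its index form on a normal field $J$ exceeds the nonnegative index form belonging to $C_{\tau/2}$ by $\frac\tau2|J(0)|^2$. So $p$ is not a focal point, and $\rho=\dist(\cdot,C_\tau)$ is smooth near $p$. Along $\gamma$ the function $\Delta\rho$ is nonincreasing because $\Ric\geq0$, and its initial value is $-\Delta d(x)+(n-1)\tau<0$.

Thus $Z$ lies in $\{\rho\geq\ell\}$ and touches its boundary at a point where $H>0$. By the maximum principle \cite[Theorem 1]{Wh}, the support of a stationary $(n-1)$-varifold cannot do this.
\end{proof}

Next we approximate $\Omega$ by smooth domains. The exponential of $d$ is used as in Wu \cite{Wu}; for related smoothing results see \cite{Gr} and \cite{BZ}. We need only an integral bound for $H_-$.

\begin{lemma}\label{smoothing}
Let $\Omega$ be mean convex and let $r,t,\eta>0$. There is a compact smooth domain $G\subset\Omega$, not necessarily connected, such that
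\[
\bar B_r\cap\{d\geq2t\}\subset\operatorname{int}G
\qquad\text{and}\qquad
\int_{\partial G\cap B_r}H_-<\eta .
\]
\end{lemma}

\begin{proof}
The set $K=\bar B_{3r}\cap\{d\geq t/2\}$ is compact, and $\Hess d\leq cg$ near $K$ for some $c>0$. Let $\mathcal C_x$ be the convex cone of symmetric forms on $T_xM$ whose trace on every hyperplane is nonnegative. Put $\psi=e^{-Ad}$ with $A=nc$.

At almost every point $\nabla d$ lies in the kernel of $\Hess d$, and the other eigenvalues satisfy $\lambda_i\leq c$ and $\sum\lambda_i\leq0$. The eigenvalues of $(A\psi)^{-1}\Hess\psi$ are $A,-\lambda_1,\dots,-\lambda_{n-1}$, and any $n-1$ of these have nonnegative sum. The singular part of $\Hess\psi$ is nonnegative. So near $K$ the measure $\Hess\psi$ takes its values in $\mathcal C$.

Mollify $\psi$ at scale $\delta$ in finitely many charts, and patch the results with a fixed partition of unity to obtain $\psi_\delta$. In each chart the mollifications converge to $\psi$ uniformly and in $W^{1,1}$. Therefore, up to an error tending to zero in $L^1(K)$, $\Hess\psi_\delta$ is the corresponding convex combination of the mollifications of the measure $\Hess\psi$. This measure has finite mass near $K$. Moreover, in a chart a unit element of $\mathcal C_y$ is within $O(|x-y|)$ of $\mathcal C_x$. It follows that
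\begin{equation}\label{cone}
\int_K\dist(\Hess\psi_\delta,\mathcal C)\to0\qquad\text{as }\delta\to0.
\end{equation}

Fix a nondegenerate closed interval $J\subset(e^{-2At},e^{-At})$, and a smooth function $\beta\geq0$ equal to $0$ on $B_{3r/2}$ and to $1$ outside $B_{2r}$. For small $\delta$ and $s\in J$, the set $G_s=\{x\in K:\psi_\delta+\beta\leq s\}$ lies in the interior of $K$ and contains $\bar B_r\cap\{d\geq2t\}$ in its interior. It is smooth for almost every $s$, and in $B_r$ its boundary has $H=|\nabla\psi_\delta|^{-1}\tr_{\partial G_s}\Hess\psi_\delta$. By the coarea formula,
\[
\int_J\int_{\partial G_s\cap B_r}H_-\,ds\leq\sqrt n\int_K\dist(\Hess\psi_\delta,\mathcal C).
\]
In view of \eqref{cone}, we can take $G=G_s$ for suitable $\delta$ and $s$.
\end{proof}

\section{averaging}

Since $\partial\Omega$ may be singular, we describe its topology by means of one-sided neighborhoods.

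\begin{definition}
A \emph{segment} is a unit speed geodesic $\gamma:[0,\ell)\to\Omega$, $\ell>0$, with $d(\gamma(s))=\ell-s$. A \emph{collar} of $\Omega$ is an open set $U\subset\Omega$ such that $\Omega\setminus U$ is closed in $M$ and every component of $U$ contains a segment.
\end{definition}

A segment starts at each point of $\Omega$. Every segment converges to a point of $\partial\Omega$, so it eventually stays in any given collar.

Fix a collar $U$. Let $\pi:\tilde\Omega\to\Omega$ be the universal cover, with deck group $\Gamma$. Functions and vector fields on $\Omega$ are lifted without change of notation. Let $I$ be the set of components of $\tilde U=\pi^{-1}(U)$; it is at most countable. Give $\Xi=\{0,1\}^I$ the product topology and the product of the uniform probability measures, and write $\E$ for the expectation. We regard $\xi\in\Xi$ as a locally constant function on $\tilde U$. For $\sigma\in\Gamma$ the map $\xi\mapsto\xi\circ\sigma$ permutes the coordinates, and hence preserves the measure.

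Let $G\subset\Omega$ be a compact smooth domain and put $\tilde G=\pi^{-1}(G)$. Let $\varphi\in C_c^\infty(M)$ satisfy
\begin{equation}\label{support}
0\leq\varphi\leq1,\qquad \partial G\cap\supp\varphi\subset U.
\end{equation}
Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\partial G\cap\supp\varphi$. Set $h^\xi=\chi\xi$, extended by zero to $\tilde\Omega$. For $0<\varepsilon\leq1$ and a function $u$, write
\[
W=\sqrt{1+|\nabla u|^2},\qquad X=(\varepsilon+W^{-1})\nabla u,\qquad
F=\tfrac\varepsilon2|\nabla u|^2+W-1 .
\]
We consider the Dirichlet problem for the functional $\int F$:
\begin{equation}\label{dirichlet}
\Div X=0\ \text{ in }\tilde G,\qquad u=h^\xi\ \text{ on }\partial\tilde G,\qquad 0\leq u\leq1 .
\end{equation}

\begin{lemma}\label{existence}
Problem \eqref{dirichlet} has a unique smooth solution $u^\xi$. The map $\xi\mapsto u^\xi$ is continuous into $C^\infty_{\rm loc}(\tilde G)$, and $u^{\xi\circ\sigma}=u^\xi\circ\sigma$ for $\sigma\in\Gamma$.
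\end{lemma}

\begin{proof}
The integrand $F$ is smooth and has quadratic growth, and its Hessian in $\nabla u$ lies between $\varepsilon$ and $1+\varepsilon$. So on a compact smooth domain there is a minimizer with boundary values $h^\xi$, and it takes values in $[0,1]$. By the regularity theory for uniformly elliptic divergence form equations \cite[Chapter 4]{LU}, such solutions are smooth. All their derivatives satisfy local estimates, up to the boundary, that depend only on $\varepsilon$, the local geometry and the local boundary data. Exhausting $\tilde G$ by compact smooth domains gives a solution of \eqref{dirichlet}. Since $G$ is compact, the estimates are uniform over $\tilde G$ and over $\xi$.

Suppose that $u,u'$ are two solutions and $m=\sup(u-u')>0$. Move a maximizing sequence into a compact set by deck transformations and pass to a limit. This produces two solutions of the equation that agree on $\partial\tilde G$ and whose difference attains its maximum $m$. By the strong maximum principle the difference equals $m$ on a component of $\tilde G$. This is impossible, because every component has nonempty boundary.

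Equivariance follows from uniqueness. Continuity follows from uniqueness and the uniform estimates.
\end{proof}

Consequently, if a function or vector field on $\tilde G$ is formed from $u^\xi$, $h^\xi$, their derivatives and objects lifted from $G$, then its expectation is $\Gamma$-invariant. We regard this expectation as defined on $G$. As $\E$ commutes with differentiation, we may apply the divergence theorem on the compact domain $G$ to the expectation of any such smooth vector field.

Put $Q=\tr(\nabla X\circ\nabla X)$. Part c) below is a localized nonlinear version of Reilly's formula \cite{R}. Identities of this type for $X$ were used in Euclidean regularity theory by Cianchi and Maz'ya \cite{CiM}. The use of an invariant random labeling is in the spirit of invariant percolation \cite{BLPS}.

\begin{lemma}\label{estimate}
The solutions of \eqref{dirichlet} have the following properties.
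\begin{enumerate}
\item[a)] $Q\geq W^{-6}|\Hess u|^2$ and $\big|\nabla|X|^2\big|\leq2|X|\sqrt Q$.
\item[b)] $\int\psi^2(W-1)\leq8\int|\nabla\psi|^2$ for every $\psi\in C_c^\infty(\operatorname{int}\tilde G)$.
\item[c)] For a constant $C_n$ depending only on $n$,
\[
\limsup_{\varepsilon\to0}\int_G\varphi^2\,\E Q\leq
C_n\int_G\big(|\Hess\varphi|+|\nabla\varphi|^2\big)+4\int_{\partial G}\varphi^2H_- .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $\nabla X=\Lambda\circ\Hess u$, where $\Lambda$ is symmetric. It has the eigenvalue $b_1=\varepsilon+W^{-3}$ in the direction of $\nabla u$, and the eigenvalues $b_i=\varepsilon+W^{-1}\geq b_1$ in the orthogonal directions. In an orthonormal eigenbasis of $\Lambda$,
\[
Q=\sum_{i,j}b_ib_ju_{ij}^2\geq b_1^2|\Hess u|^2 .
\]
Since $d|X|^2=2b_1\Hess u(X,\cdot)$, both inequalities follow.

b) The function $e=\langle X,\nabla u\rangle$ satisfies
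\begin{equation}\label{e}
|X|^2\leq2e,\qquad \varepsilon|\nabla u|^2\leq e,\qquad W-1\leq F\leq e .
\end{equation}
Testing the equation with $\psi^2u$ gives $\int\psi^2e\leq2\int|\psi|\sqrt{2e}\,|\nabla\psi|$. Hence $\int\psi^2e\leq8\int|\nabla\psi|^2$.

c) We first show that the term $\varepsilon\nabla u$ in $X$ is negligible. In this step $C$ may depend on $G,\varphi,\chi$, but not on $\varepsilon$. The field $\E[(u-h^\xi)X]$ vanishes on $\partial G$, so
\[
\int_G\E e=\int_G\E\langle X,\nabla h^\xi\rangle\leq C\int_G\E\sqrt e .
\]
Thus $\int_G\E e\leq C$. Let $V$ be a smooth vector field on $G$ equal to $\varphi^2\nu$ on $\partial G$. The equation gives the Rellich identity
\[
\Div\big(\langle V,\nabla u\rangle X-FV\big)=\langle\nabla_XV,\nabla u\rangle-F\Div V\leq Ce .
\]
On the part of $\partial\tilde G$ where $\varphi\neq0$ the boundary values are locally constant, so $\nabla u$ is normal there. The normal component of $\langle V,\nabla u\rangle X-FV$ on $\partial\tilde G$ is therefore $\varphi^2(e-F)\geq\frac\varepsilon2\varphi^2|\nabla u|^2$. Taking expectations, integrating and using \eqref{e}, we obtain
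\begin{equation}\label{negligible}
\varepsilon^2\int_G\E|\nabla u|^2+\varepsilon^2\int_{\partial G}\varphi^2\,\E|\nabla u|^2\leq C\varepsilon .
\end{equation}

Now put $f=\varphi^2$ and
\[
N=f\,\nabla_XX-\langle X,\nabla f\rangle X+|X|^2\nabla f .
\]
Since $\Div X=0$, we have $\Div(\nabla_XX)=Q+\Ric(X,X)$. In $\Div N$ the two terms $\langle\nabla_XX,\nabla f\rangle$ cancel, which leaves
\[
\Div N=f\big(Q+\Ric(X,X)\big)+|X|^2\Delta f-\Hess f(X,X)+\langle\nabla|X|^2,\nabla f\rangle .
\]
Because $\Hess f\geq2\varphi\Hess\varphi$, taking the trace on $X^\perp$ gives
\[
|X|^2\Delta f-\Hess f(X,X)\geq-2\sqrt n\,|X|^2|\Hess\varphi| .
\]
By a),
\[
\big|\langle\nabla|X|^2,\nabla f\rangle\big|\leq4\varphi|\nabla\varphi||X|\sqrt Q\leq\tfrac12\varphi^2Q+8|X|^2|\nabla\varphi|^2 .
\]
On $\partial\tilde G$ the field $N$ vanishes where $\varphi=0$. Where $\varphi\neq0$ we have $X=\lambda\nu$, so the normal components of the last two terms of $N$ cancel. Moreover, $\Div X=0$ gives $\langle\nabla_\nu X,\nu\rangle=-\lambda H$. Hence $\langle N,\nu\rangle=-\varphi^2H|X|^2$. The divergence theorem for $\E N$ now yields
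\[
\frac12\int_G\varphi^2\E Q\leq\int_G\big(2\sqrt n|\Hess\varphi|+8|\nabla\varphi|^2\big)\E|X|^2+\int_{\partial G}\varphi^2H_-\E|X|^2 .
\]
Finally $|X|^2\leq2+2\varepsilon^2|\nabla u|^2$, and c) follows from \eqref{negligible}.
\end{proof}

\section{surjectivity}

The following domains are the only exceptions to surjectivity.

\begin{definition}
Let $P\subset M$ be a connected, properly embedded, totally geodesic hypersurface and let $0<l<\infty$. Give the set of normal vectors to $P$ of length less than $l$ the metric that is locally $g_P+dt^2$. If the normal exponential map is an isometry from this set onto $\Omega$, we call $\Omega$ a \emph{slab}. It is a \emph{product slab} $P\times(-l,l)$ if $P$ is 2-sided, and a \emph{twisted slab} if $P$ is 1-sided.
\end{definition}

A slab has $\Ric(\partial_t,\partial_t)=0$, so there are no slabs when $\Ric>0$.

\begin{theorem}\label{domain}
Let $M$ be a complete manifold of nonnegative Ricci curvature, and let $\Omega\subset M$ be a mean convex domain such that
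\begin{equation}\label{product}
\liminf_{r\to\infty}\frac{\Vol(\Omega\cap B_r)\Vol(B_r)}{r^4}=0 .
\end{equation}
If $\Omega$ is not a slab, then every collar $U$ of $\Omega$ is connected and $i_*:\pi_1(U)\to\pi_1(\Omega)$ is surjective.
\end{theorem}

Note that \eqref{growth} implies \eqref{product} for every $\Omega$.

\begin{proof}
The conclusion about $U$ says exactly that $\tilde U$ is connected. We assume that $I$ has two distinct elements $i,j$ and prove that $\Omega$ is a slab.

\smallskip
\emph{Step 1. Approximate solutions.}
Let $r_k\to\infty$ realize the limit in \eqref{product}. By \cite[Theorem 6.33]{CC} there are $\varphi_k\in C_c^\infty(B_{r_k})$ with $0\leq\varphi_k\leq1$, $\varphi_k=1$ on $B_{r_k/2}$, and
\[
r_k|\nabla\varphi_k|+r_k^2|\Delta\varphi_k|\leq C(n).
\]
If $M$ is compact we simply take $\varphi_k=1$. Bochner's formula gives $\int_M|\Hess\varphi_k|^2\leq\int_M(\Delta\varphi_k)^2$. By the Cauchy--Schwarz inequality,
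\[
\int_\Omega\big(|\Hess\varphi_k|+|\nabla\varphi_k|^2\big)\leq\frac{C(n)}{r_k^2}\sqrt{\Vol(\Omega\cap B_{r_k})\Vol(B_{r_k})}\to0 .
\]

Since $\bar B_{r_k}\cap(\Omega\setminus U)$ is compact, there is $0<t_k<1/k$ with $\bar B_{r_k}\cap\{d<2t_k\}\subset U$. Let $G_k$ be given by Lemma \ref{smoothing} for $r_k$, $t_k$ and $\eta=1/k$. Then $G_k$ and $\varphi_k$ satisfy \eqref{support}, and each compact subset of $\Omega$ lies in $\operatorname{int}G_k$ for large $k$. By Lemma \ref{estimate} c), we can choose $\varepsilon_k$ so small that the solutions $u_k=u_k^\xi$ of \eqref{dirichlet} on $\tilde G_k$ satisfy
\begin{equation}\label{Q}
\int_{G_k\cap B_{r_k/2}}\E Q_k\to0 .
\end{equation}

\smallskip
\emph{Step 2. The limit.}
We have no uniform gradient bound, so we use the weighted quantities
\[
\zeta_k=W_k^{-3},\qquad z_k=\zeta_ku_k,\qquad Y_k=\zeta_k\nabla u_k ,
\]
extended by zero outside $\tilde G_k$. They are bounded by $1$. On $\tilde G_k$, Lemma \ref{estimate} a) gives
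\begin{equation}\label{derivatives}
|\nabla\zeta_k|\leq3\sqrt{Q_k},\qquad |\nabla z_k-Y_k|\leq3\sqrt{Q_k},\qquad|\nabla Y_k|\leq4\sqrt{Q_k}.
\end{equation}
Along a subsequence they converge weakly$^*$ in $L^\infty(\Xi\times\tilde\Omega)$ to limits $\zeta,z,Y$.

By \eqref{Q}, the integral of $\E Q_k$ over any compact subset of $\tilde\Omega$ tends to zero. So for almost every $\xi$ we have $\nabla\zeta^\xi=0$, $\nabla z^\xi=Y^\xi$ and $\nabla Y^\xi=0$ as distributions on $\tilde\Omega$. Thus $\zeta^\xi$ is a constant, and $z^\xi$ is a smooth function with
\[
\Hess z^\xi=0,\qquad|\nabla z^\xi|\leq1,\qquad0\leq z^\xi\leq\zeta^\xi .
\]
On a fixed small ball in $\tilde\Omega$, Lemma \ref{estimate} b) bounds the average of $W_k$ independently of $\xi$ and of large $k$. By Jensen's inequality the average of $\zeta_k$ on this ball has a uniform positive lower bound. Hence $\zeta^\xi>0$ for almost every $\xi$.

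\smallskip
\emph{Step 3. Boundary values.}
Let $\gamma:[0,\ell)\to\tilde\Omega$ be a lift of a segment. It eventually stays in one component of $\tilde U$; write $\xi(\gamma)$ for the value of $\xi$ there. We claim that
\begin{equation}\label{boundary}
\lim_{s\to\ell}z^\xi(\gamma(s))=\zeta^\xi\,\xi(\gamma)\qquad\text{for almost every }\xi .
\end{equation}
For $x\in\tilde U$ define
\begin{align*}
v_k(x)&=\E\,|z_k(x)-\xi(x)\zeta_k(x)|\\
&=\E\big[(1-2\xi(x))\big(z_k(x)-\xi(x)\zeta_k(x)\big)\big],
\end{align*}
and define $v$ from $z,\zeta$ in the same way. The second expression is linear in $(z_k,\zeta_k)$, so $v_k\to v$ weakly$^*$. It also shows that $\Hess v=0$ and $|\nabla v|\leq1$. The functions $v_k$, and hence $v$, are $\Gamma$-invariant. We regard them as functions from $U$ to $[0,1]$.

Let $p\in\partial\Omega$ be the endpoint of $\pi\circ\gamma$. Choose a nonnegative $\theta\in C_c^\infty(M)$ which equals $1$ near $p$ and whose support misses the closed set $\Omega\setminus U$. Let $\Omega'$ be the intersection of $\Omega$ with an open ball containing $\supp\theta$. For large $k$ the boundary condition gives $v_k=0$ on $\partial G_k\cap\supp\theta$. So $\theta v_k$ is Lipschitz and has compact support in $\Omega'$. On $G_k\cap U$ we have $|\nabla v_k|\leq1+3\,\E\sqrt{Q_k}$ by \eqref{derivatives}. By \eqref{Q}, the sequence $\theta v_k$ is bounded in $H^1_0(\Omega')$. Therefore $\theta v\in H^1_0(\Omega')$.

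The Laplacian of $\theta v$ is bounded in $\Omega'$, while mean convexity gives $\Delta(1-e^{-d})\leq-e^{-d}$. Since $d$ is bounded on $\Omega'$, for large $C$ the function
\[
w=\theta v-C(1-e^{-d})
\]
satisfies $\Delta w\geq1$ weakly in $\Omega'$. Its positive part $w_+$ belongs to $H^1_0(\Omega')$, because $0\leq w_+\leq\theta v$. Testing with $w_+$ gives $-\int|\nabla w_+|^2\geq\int w_+$, so $w_+=0$. Thus $v\leq Cd$ near $p$, and $v(\gamma(s))\to0$ as $s\to\ell$. The limit in \eqref{boundary} exists because $z^\xi$ is affine along geodesics. Now \eqref{boundary} follows by dominated convergence.

\smallskip
\emph{Step 4. The splitting.}
Take a countable family of lifted segments whose initial points are dense in $\tilde\Omega$. Add one lifted segment contained in the component $i$ and one contained in $j$; these exist by the definition of a collar. The event $\xi_i\neq\xi_j$ has probability $1/2$. So there is a $\xi$ with $\xi_i\neq\xi_j$ which satisfies the conclusions of Step 2, and satisfies \eqref{boundary} for the whole family.

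Put $u=z^\xi/\zeta^\xi$. Then $0\leq u\leq1$, $\Hess u=0$, and $u$ is not constant. Let $\kappa=|\nabla u|>0$. Along each segment of the family $u$ tends to $0$ or $1$. Hence $\min(u,1-u)\leq\kappa d$ on a dense set, and therefore everywhere. Conversely, the geodesics from $x$ in the directions $\pm\nabla u$ exist in $\tilde\Omega$ up to length $d(x)$, and $u$ changes at rate $\pm\kappa$ along them. So $\min(u,1-u)\geq\kappa d$. With $t=(u-\frac12)/\kappa$ and $l=1/(2\kappa)$ we conclude that
\[
d=l-|t| .
\]

It follows that the integral curves of the parallel unit field $\nabla t$ can be continued as long as $|t|<l$. Hence $S=\{t=0\}$ is connected and totally geodesic, and its normal exponential map is an isometry from $S\times(-l,l)$ onto $\tilde\Omega$. Moreover $S=\pi^{-1}(P)$, where $P=\{d=l\}\subset\Omega$ is closed in $M$. The normal exponential map commutes with $\Gamma$, so $\Omega$ is a slab over $P$.
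\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{dichotomy}
Let $M$ be a complete connected Riemannian manifold of nonnegative Ricci curvature with $\liminf_{r\to\infty}\Vol(B_r)/r^2=0$. Let $\Sigma\subset M$ be a connected, properly embedded minimal hypersurface.
\begin{enumerate}
\item[a)] If $\Sigma$ is 2-sided and nonseparating, then it is totally geodesic, and $M$ is isometric to a product $\Sigma\times[0,a]$ with its two ends identified by an isometry of $\Sigma$.
\item[b)] Suppose that $\Sigma$ separates $M$ into $D_1$ and $D_2$. For each $j$, either $i_*:\pi_1(\Sigma)\to\pi_1(\bar D_j)$ is surjective, or $\Sigma$ is totally geodesic and $D_j$ is a twisted slab. If neither side is a twisted slab, then $\pi_1(\Sigma)\to\pi_1(M)$ and $\pi_1(D_j)\to\pi_1(M)$ are surjective.
\item[c)] If $\Sigma$ is 1-sided, then either $i_*:\pi_1(\Sigma)\to\pi_1(M)$ is surjective, or $\Sigma$ is totally geodesic and $M\setminus\Sigma$ is a twisted slab.
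\end{enumerate}
In particular, $\pi_1(\Sigma)\to\pi_1(M)$ is surjective if $\Sigma$ is not totally geodesic or if $\Ric>0$.
\end{theorem}

\begin{proof}
Let $T$ be an open tubular neighborhood of $\Sigma$, of variable width, and let $\Omega$ be a component of $M\setminus\Sigma$. Then $\Omega$ is mean convex by Lemma \ref{complement}, and $U=T\cap\Omega$ is a collar.

The completion of $\Omega$ in its length metric is a component of $M$ cut open along $\Sigma$. Its boundary consists of two copies of $\Sigma$ in case a), one copy in case b), and a connected double cover of $\Sigma$ in case c). If $\Omega$ is a slab, this completion is also the closed interval bundle over $P$. Its boundary is then totally geodesic, and is disconnected exactly when the slab is a product.

In case a) the collar $U$ is disconnected, so $\Omega$ is a slab by Theorem \ref{domain}. It must be a product slab, and regluing its ends gives the assertion.

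In cases b) and c) a slab must be twisted, and $\Sigma$ is then totally geodesic. If $\Omega$ is not a slab, $\pi_1(U)\to\pi_1(\Omega)$ is surjective by Theorem \ref{domain}. In case b) this is the surjectivity of $\pi_1(\Sigma)\to\pi_1(\bar D_j)$.

By van Kampen's theorem, in both cases $\pi_1(M)$ is generated by the images of $\pi_1(T)$ and of the groups $\pi_1(\Omega)$. So if no component is a slab, $\pi_1(\Sigma)=\pi_1(T)$ maps onto $\pi_1(M)$. In case b) this map factors through $\pi_1(\bar D_j)=\pi_1(D_j)$, which therefore maps onto $\pi_1(M)$ as well.
\end{proof}

\begin{remark}\label{twisted}
Twisted slabs are absent from the statement of \cite[Theorem 2.5]{CF}, but they already occur for compact $M$. Divide $\mathbb S^2\times\mathbb R$ by the isometries $(x,t)\mapsto(-x,-t)$ and $(x,t)\mapsto(-x,2-t)$. The sphere $\{t=1/2\}$ separates the quotient $\mathbb{RP}^3\#\mathbb{RP}^3$ into two twisted slabs, each with fundamental group $\mathbb Z_2$.

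When $M$ is a compact orientable three-manifold, the sides in b) that are not twisted slabs are handlebodies, as in \cite{L} and \cite{CF}. We make no claim about handle decompositions of noncompact sides.
\end{remark}

Theorem \ref{domain} also gives Frankel's intersection theorem without compactness, embeddedness or smoothness.

\begin{corollary}\label{frankel}
Let $M$ be as in Theorem \ref{dichotomy}, and let $Z_1,Z_2$ be disjoint nonempty supports of stationary $(n-1)$-varifolds in $M$. Then some component of $M\setminus(Z_1\cup Z_2)$ is a product slab with one end in $Z_1$ and the other in $Z_2$. In particular, no such pair exists if $\Ric>0$. If $Z_j$ is the image of a connected, properly immersed minimal hypersurface $\Sigma_j$, then $\Sigma_j$ is totally geodesic.
\end{corollary}

\begin{proof}
There is an arc from $Z_1$ to $Z_2$ whose interior misses both sets. Let $\Omega$ be the component of the complement containing this interior. It is mean convex by Lemma \ref{complement}. Let $U_j$ be the set of points of $\Omega$ that are strictly closer to $Z_j$ than to the other set. Both $U_1$ and $U_2$ are nonempty, and a segment starting in $U_j$ stays in $U_j$ and ends on $Z_j$. So $U_1\cup U_2$ is a disconnected collar, and $\Omega$ is a slab over some $P$.

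The map $\nu\mapsto\exp(l\nu)$ sends the unit normal bundle of $P$ continuously into $Z_1\cup Z_2$, and its image meets both sets. Hence this bundle is disconnected and the slab is a product.

Each end of the slab gives a proper totally geodesic immersion of $P$ with image in the corresponding $Z_j$. If $Z_j$ is the image of $\Sigma_j$, Baire's theorem shows that the two immersions have an open piece in common. By unique continuation for minimal hypersurfaces, $\Sigma_j$ then agrees near each of its points with a sheet of this totally geodesic immersion.
\end{proof}

\section{sharpness}

For $n\leq3$, Theorem \ref{dichotomy} is true without \eqref{growth}. Indeed, a complete three-manifold with $\Ric\geq0$ and disconnected mean convex boundary is a product \cite{CM}. This applies to the universal cover of each component of $M$ cut open along $\Sigma$, after taking the product with a circle if $n=2$.

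In all other dimensions \eqref{growth} cannot be weakened. The metrics showing this belong to the well known family of Nabonnand \cite{N}; see also Wei \cite{We}, and see \cite{NPZ} for the role of quadratic growth in questions about $\pi_1(M)$. We include the computation for the exponents that we need.

\begin{theorem}\label{sharp}
For every $n\geq4$ and $\varepsilon>0$ there is a complete metric of positive Ricci curvature on $\mathbb R^{n-1}\times\mathbb S^1$ such that $\Vol(B_r)\leq\varepsilon r^2$ for all $r>0$ and every slice $\mathbb R^{n-1}\times\{\theta\}$ is totally geodesic. The conclusions of Theorem \ref{dichotomy} and Corollary \ref{frankel} fail for this metric.
\end{theorem}

\begin{proof}
Put $k=n-1$, $a=2/k$ and $b=1-a>0$, so that $(k-1)a=b+1$. With polar coordinates on $\mathbb R^k$ and $\theta\in\mathbb R/L\mathbb Z$, let
\[
g=d\rho^2+f^2g_{\mathbb S^{k-1}}+h^2d\theta^2,\qquad h=(1+\rho^2)^{-b/2},\qquad f=\rho h .
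\]
This metric is smooth and complete. Each slice is a component of the fixed set of a reflection in $\theta$, and so is totally geodesic. We have
\begin{align*}
\frac{f'}f&=\frac{1+a\rho^2}{\rho(1+\rho^2)},&
\frac{f''}f&=-\frac{b(3+a\rho^2)}{(1+\rho^2)^2},\\
\frac{h'}h&=-\frac{b\rho}{1+\rho^2},&
\frac{h''}h&=\frac{b\big((b+1)\rho^2-1\big)}{(1+\rho^2)^2}.
\end{align*}
In particular $0<f'\leq1$. The eigenvalues of the Ricci tensor in the radial, circle and sphere directions are, respectively,
\begin{gather*}
-(k-1)\frac{f''}f-\frac{h''}h=\frac{b(3k-2)}{(1+\rho^2)^2},\\
-\frac{h''}h-(k-1)\frac{f'h'}{fh}=\frac{bk}{(1+\rho^2)^2},\\
-\frac{f''}f+(k-2)\frac{1-f'^2}{f^2}-\frac{f'h'}{fh}\geq\frac{3b}{(1+\rho^2)^2}.
\end{gather*}
Thus $\Ric>0$. The volume density is
\[
f^{k-1}h=\rho^{k-1}(1+\rho^2)^{-(k-2)/2}\leq\rho .
\]
So balls centered on $\{\rho=0\}$ satisfy $\Vol(B_r)\leq\frac12L\Vol(\mathbb S^{k-1})r^2$, and we take $L$ small. The slices are pairwise disjoint, 2-sided and nonseparating, but $M$ contains no slab.
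\end{proof}

Hence, for $n\geq4$ and a positive function $v(r)$, the dichotomy holds in all complete $n$-manifolds with $\Ric\geq0$ and $\Vol(B_r)\leq v(r)$ for large $r$ if and only if $\liminf_{r\to\infty}v(r)/r^2=0$.

\begin{remark}
For $n\geq6$ the same metrics show that part b) of Theorem \ref{dichotomy} also fails at quadratic growth. Take the product with a round $\mathbb S^2$ and divide by $(x,\theta,y)\mapsto(x,-\theta,-y)$. The quotient has $\Ric>0$. The image of $\{\theta=\pm L/4\}$ is a simply connected, separating, totally geodesic hypersurface, and both of its sides have fundamental group $\mathbb Z_2$.
\end{remark}

The circle factor in Theorem \ref{sharp} collapses at infinity, but collapsing is not the reason for the failure. Take $k=4$ and use the same metric on $\mathbb C^2\times\mathbb R$, where it has bounded curvature and positive injectivity radius. Now divide by the screw motion
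\[
\sigma(x,\theta)=(e^{2\pi\sqrt2\,i}x,\ \theta+1).
\]
The quotient still has $\Ric>0$ and at most quadratic volume growth, and the slices descend to disjoint, properly embedded, nonseparating totally geodesic hypersurfaces.

Let $\|\cdot\|$ denote the distance to $\mathbb Z$, and let $m\neq0$. On $\{\rho\leq2\}$ the displacement of $\sigma^m$ has a positive lower bound independent of $m$. On $\{\rho\geq2\}$ it is at least a fixed multiple of $\min\{1,\,f\|m\sqrt2\|+h|m|\}$, and
\[
f\|m\sqrt2\|+h|m|\geq2\Big(\frac{\rho}{\sqrt{1+\rho^2}}\,|m|\,\|m\sqrt2\|\Big)^{1/2}.
\]
The right side has a positive lower bound because $\sqrt2$ is badly approximable. So the quotient has bounded geometry. Taking products with flat tori, we see that \eqref{growth} is optimal even among manifolds of bounded geometry, in every dimension $n\geq5$.

\end{document}
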